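\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{The Gersten conjecture for Witt groups of schemes with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

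\begin{abstract}
We study the Gersten conjecture for Hermitian Witt groups when the involution has fixed points on the underlying scheme, and we show that it is false, even in equal characteristic. Injectivity fails for a two-dimensional regular semilocal ring and for a quaternion algebra over a two-dimensional regular local ring. Purity fails in dimension three. We prove the conjecture for any involution and any Azumaya algebra over a henselian regular local ring which contains a field or is unramified. This gives a Gersten--Witt resolution in the Nisnevich topology. For semilocal rings of smooth varieties with a fixed locus of pure codimension $c$, the higher cohomology of the Gersten--Witt complex is killed by $2$ and vanishes above degree $c$, and we compute it in degree $c$.
\end{abstract}

\maketitle

\section{Introduction}

Since Knebusch's lectures \cite{Kne77}, a basic problem on Witt groups has been to compare a regular scheme with its function field. For a regular semilocal domain $R$ with fraction field $K$, one expects that $W(R)\to W(K)$ is injective and that its image consists of the unramified classes. The second property is called purity. The two properties begin the Gersten conjecture, which predicts that the Gersten--Witt complex of Balmer and Walter \cite{BW02} is exact. With $2$ invertible, the conjecture is known for local rings which contain a field \cite{BGPW02} or are unramified \cite{Jac18}. Tursunbaev \cite{Tur26} recently proved injectivity for all regular semilocal domains.

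Knebusch also asked for a theory of schemes with involution. Gille \cite{Gil09} constructed the Gersten--Witt complex in this setting, with coefficients in an Azumaya algebra. Xie \cite{Xie18} proved transfer and d\'evissage theorems and the representability of Hermitian $K$-theory in $C_2$-equivariant motivic homotopy theory; see also \cite{HKO11} and \cite{Car20}. Exactness of Gille's complex has been proved when the involution on $R$ is trivial or has no fixed point, by Gille and Panin \cite{GP22}, and in low dimensions by Bayer-Fluckiger, First and Parimala \cite{BFP19}. This leaves out the example which matters most for topology, namely a Laurent polynomial ring with the involution $T\mapsto T^{-1}$, near the augmentation ideal.

In this paper, we treat involutions with fixed points. It turns out that the conjecture fails in that very example. We write $W_\e$ for the Witt group of $\e$-Hermitian forms and $H^p_\e$ for the cohomology of the corresponding Gersten--Witt complex (cf.\ Section \ref{sec:gersten}). The following is proved in Theorems \ref{thm:torus} and \ref{thm:quaternion}.

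\begin{theo}\label{intro:false}
Let $k$ be a field of characteristic not two. Let $R_n$ be the semilocalization of $k[T_1^{\pm1},\dots,T_n^{\pm1}]$ at the points $(\pm1,\dots,\pm1)$, with the involution $T_i\mapsto T_i^{-1}$, and let $K_n$ be its fraction field.
\begin{enumerate}
\item For every $n\geq1$ and $\e=(-1)^n$, we have $H^n_\e(R_n)\cong\Z/2$.
\item The map $W_-(R_2)\to W_-(K_2)$ has kernel $\Z/2$.
\item There is an unramified class in $W_+(K_3)$ which does not come from $W_+(R_3)$.
\item If $k$ has a quaternion division algebra, then there is a quaternion algebra with involution $A$ over the local ring of $R_2$ at $(1,1)$ such that $W_+(A)\to W_+(A_{K_2})$ is not injective.
\end{enumerate}
\end{theo}

The classes in (2) and (3) are given by explicit $2\times2$ matrices. The known failures of Gersten's conjecture in $K$-theory, such as \cite{Fel26}, need ramified mixed characteristic. Here the rings come from rational varieties over a field.

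The failure disappears in the Nisnevich topology, and it is only $2$-torsion (cf.\ Theorem \ref{thm:henselian}).

\begin{theo}\label{intro:true}
Let $R$ be a regular local ring with involution and with $\frac12\in R$. Suppose that $R$ contains a field or is geometrically regular over a discrete valuation ring on which the involution is trivial. Let $A$ be an Azumaya algebra with involution over $R$. Then $H^p_\e(R,A)$ is killed by $2$ for $p\geq1$. If $R$ is henselian, then the Gersten conjecture holds for $A$.
\end{theo}

Thus a smooth scheme with involution has a Gersten--Witt resolution on the Nisnevich site of its quotient (Corollary \ref{cor:nis}). In the Zariski topology, the failure is governed by the fixed locus (cf.\ Theorem \ref{thm:geometric}).

\begin{theo}\label{intro:geometric}
Let $R$ be a semilocal ring of a smooth $k$-variety, with a $k$-linear involution. Suppose that the components $Z_1,\dots,Z_r$ of the fixed locus, $r\geq1$, all have codimension $c\geq1$. Then $H^p_\e(R)=0$ for $p>c$, and for $\e=(-1)^c$ we have
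\[ H^c_\e(R)\cong(\Z/2)^r\big/\big\langle(\mult_{Z_1}V,\dots,\mult_{Z_r}V)\big\rangle, \]
where $V$ runs through the invariant integral closed subschemes of codimension $c-1$. If $R$ is local, and either $c\leq2$ or the fixed locus is rational, then the Gersten conjecture holds for $R$.
\end{theo}

Two cases remain open. We do not decide the conjecture for $A=R$ and a general non-henselian local ring $R$; for varieties, what is left is a non-rational fixed locus of codimension at least three. In ramified mixed characteristic, we only show that the kernel of $W_\e(R)\to W_\e(K)$ is killed by $2$.

The positive results use a relative curve with a section, as in Quillen \cite{Qui73}, Ojanguren--Panin \cite{OP99} and \cite{GP22}. Classically, the class of the section vanishes on a semilocal curve because its ideal is principal; compare \cite{GH05}. With an involution, the ideal has a sign at every fixed point, and these signs may differ. Section \ref{sec:curve} determines what survives. An equivariant Nisnevich Gersten resolution for presheaves with transfers was obtained in \cite{HVO15}, and related questions in dimension one are studied in \cite{BF17}. The mechanism behind Theorem \ref{intro:false}\,(2) is close to that of Ojanguren's locally trivial Azumaya algebra on a singular surface \cite{Oja74}.

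\section{Notations and prerequisites}

All schemes are Noetherian and separated, and $2$ is invertible on them. Involutions on schemes and commutative rings are denoted by $\sigma$.

\subsection{Rings with involution}
We write $R=R^+\oplus R^-$ for the decomposition into \emph{even} and \emph{odd} elements. The \emph{fixed locus} is the closed subscheme defined by the ideal $R^-R$. A point $x$ is \emph{invariant} if $\sigma x=x$. It is \emph{fixed} if it lies in the fixed locus, that is, if moreover $\sigma$ acts trivially on $k(x)$. At a fixed point of a regular scheme there are regular parameters which are even or odd, and the odd ones define the fixed locus. In particular, the fixed locus is regular.

An \emph{Azumaya algebra with involution} over $R$ is an Azumaya $R$-algebra with an involution which restricts to $\sigma$. A \emph{line bundle with involution} is a $C_2$-equivariant line bundle. At a fixed point, the involution acts on its fibre by a \emph{sign}.

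\begin{lem}\label{lem:lift}
Let $L$ be a line bundle with involution on a semilocal affine scheme $\Lambda$, and let $T\subset\Lambda$ be an invariant closed subscheme. Suppose that $L$ has sign $+1$ at every fixed closed point outside $T$. Then every invariant generator of $L|_T$ lifts to an invariant generator of $L$.
\end{lem}
\begin{proof}
On each orbit of closed points outside $T$, the bundle $L$ has an invariant generator. This holds by assumption at a fixed point, by Hilbert 90 at any other invariant point, and trivially for an orbit with two points. Lift all these generators at once by the Chinese remainder theorem, and average under $\sigma$.
\end{proof}

\subsection{Witt groups with support}\label{sec:witt}
Let $X$ be a regular scheme with involution, $A$ an Azumaya algebra with involution, $L$ a line bundle with involution, and $Y$ an invariant closed subset. We write $W^i_Y(X,A,L)$ for Balmer's Witt groups \cite{Bal00} of the bounded derived category of coherent $A$-modules supported in $Y$, with the duality $M\mapsto R\mathcal{H}om_{\SO_X}(\sigma_*M,L)$. We omit $A$ or $L$ when it is $\SO_X$, and we keep the letter $Y$ for its trace on an open subset. Changing the sign of the involution on $L$ shifts $i$ by $2$. For affine $X$, we have $W^{1-\e}(X,A)=W_\e(A)$.

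We use the standard properties of these groups: pullback, localization, Zariski excision, compatibility with limits of open subschemes, and the products of \cite{GN03}. For d\'evissage we refer to \cite{Gil09} and \cite[Sections 4--6]{Xie18}.

Let $X$ be affine, and let $t\colon L\to\SO_X$ be an equivariant map with zero scheme $V(t)$. Its cone carries the Koszul form $\kappa(t)\in W^1_{V(t)}(X,L)$. This class vanishes in $W^1(X,L)$, since $\SO_X$ is a Lagrangian. In the derived category, functions on $X$ act on the cone through their restrictions to $V(t)$. Hence a decomposition $V(t)=T_1\sqcup T_2$ into invariant parts gives an orthogonal decomposition $\kappa(t)=\kappa_1\perp\kappa_2$. For an even unit $v$, the form $\langle v\rangle\kappa_j$ depends only on $v|_{T_j}$.

\subsection{The Gersten--Witt complex}\label{sec:gersten}
Let $R$ be a regular semilocal domain with involution, $U=\Spec R$, and let $A$ be as above. Let $\D^p$ be the category of complexes whose support has codimension at least $p$. The \emph{Gersten--Witt complex} has the terms
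\[ \GC^p_\e(R,A)=W^{p+1-\e}(\D^p/\D^{p+1}),\qquad p\geq0, \]
and its differential $\partial$ comes from the localization sequences. Its cohomology is $H^p_\e(R,A)$, and the elements of $H^0_\e$ are called \emph{unramified}. We say that \emph{the Gersten conjecture holds for $A$} if
\[ 0\to W_\e(A)\to\GC^0_\e(R,A)\to\GC^1_\e(R,A)\to\cdots \]
is exact for both signs $\e$.

By d\'evissage, $\GC^p_\e(R,A)$ is a direct sum of Witt groups of the algebras $A\otimes k(x)$, over the invariant points $x$ of codimension $p$. For $A=R$, the summand at $x$ consists of $\e$-Hermitian forms with values in $\Ext^p(k(x),R_x)$. In particular, at the generic point of a component of the fixed locus of codimension $c$, it is $W(k(x))$ for $\e=(-1)^c$ and zero for the other sign. Moreover,
\begin{equation}\label{eq:odd}
W^{p+q}(\D^p/\D^{p+1})=0\quad\text{for $q$ odd.}
\end{equation}
So there is a spectral sequence converging to $W^{p+q}(U,A)$, whose rows $E_2^{*,q}$ are $H^*_+$, $0$, $H^*_-$, $0$ for $q\equiv0,1,2,3\bmod4$. It shows that the Gersten conjecture holds for $A$ if and only if $H^p_\e(R,A)=0$ for all $p\geq1$ and both signs. If $\dim R\leq2$, it degenerates and gives
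\begin{equation}\label{eq:dimtwo}
H^1_\e(R,A)\cong W^{2-\e}(U,A),\qquad H^2_{-\e}(R,A)\cong\ker\big(W_\e(A)\to W_\e(A_K)\big).
\end{equation}

\begin{lem}\label{lem:cocycle}
Let $p\geq1$ and $i=p+1-\e$. Let $\gamma\in\GC^p_\e(R,A)$ be a cocycle, and let $F$ be the closure of its support. Then $\gamma$ is the image of a class $\alpha\in W^i_F(U-F_2,A)$, for some invariant closed $F_2\subset F$ of codimension at least $p+2$ in $U$. The cocycle $\gamma$ is a coboundary if and only if $\alpha$ vanishes in $W^i_{F'}(U-F'_1,A)$ for some invariant closed $F'\supset F$ and $F'_1\supset F_2$, of codimension at least $p-1$ and $p+1$ respectively.
\end{lem}
\begin{proof}
Since $U$ is regular, $W^i(\D^a/\D^b)$ is the colimit of the groups $W^i_{G}(U-G',A)$ over invariant closed $G$ and $G'$ of codimension at least $a$ and $b$. The same holds with supports in $F$. The first assertion follows from the localization sequence of $\D_F^{p+1}/\D_F^{p+2}\subset\D_F^p/\D_F^{p+2}$, because $W^{i+1}(\D_F^{p+1}/\D_F^{p+2})$ is a summand of $\GC^{p+1}_\e$. The second follows from that of $\D^p/\D^{p+1}\subset\D^{p-1}/\D^{p+1}$.
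\end{proof}

We will use the following two results.

\begin{theo}[Gille--Panin \cite{GP22}]\label{thm:GP}
Let $R$ be a regular local ring with involution which is quadratic \'etale over $R^+$. Suppose that $R^+$ contains a field or is geometrically regular over a discrete valuation ring. Then the Gersten conjecture holds for every Azumaya algebra with involution over $R$.
\end{theo}

\begin{theo}[Tursunbaev, First]\label{thm:TF}
Let $R$ be a regular semilocal domain with involution which is quadratic \'etale over $R^+$. Then $W_+(R)\to W_+(K)$ is injective.
\end{theo}

The second statement combines the injectivity of the trace form map $W_+(R)\to W(R^+)$, see \cite[Section 8]{Fir19}, with that of $W(R^+)\to W(K^+)$, see \cite[Corollary 6.3]{Tur26}.

\section{The transfer along a relative curve}\label{sec:curve}

Let $R$, $U$ and $A$ be as in Section \ref{sec:gersten}.

\begin{Def}
A \emph{pointed curve} over $U$ is an equivariant quasi-projective morphism $\pi\colon C\to U$ with an equivariant section $\Delta$, such that $C$ is regular, $\pi$ is smooth along $\Delta$, and $\pi^!\SO_U=\omega[1]$ for a line bundle $\omega$.
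\end{Def}

The bundle $\omega$ has a canonical involution. We also write $\Delta$ for the image of the section, and $A$ for $\pi^*A$.

\begin{theo}\label{thm:curve}
Let $C$ be a pointed curve, and let $Y\subset C$ be an invariant closed subset which is finite over $U$. Let $U^\circ\subset U$ be an invariant open subset with preimage $C^\circ$, and let $\beta\in W^i_Y(C^\circ,A)$. Consider $\Delta^*\beta$ as an element of $W^i_{\pi(Y)}(U^\circ,A)$.
\begin{enumerate}
\item We have $\langle1,-u\rangle\Delta^*\beta=0$ for every even unit $u$ of $R$.
\item If $\omega$ has sign $+1$ at every fixed closed point of $Y$ outside $\Delta$, then $\Delta^*\beta=0$.
\item If $R$ is local and henselian, then $\Delta^*\beta=0$.
\end{enumerate}
\end{theo}
\begin{proof}
The set $Y\cup\Delta$ is finite over $U$, so it has finitely many closed points. Let $\Lambda$ be the semilocalization of $C$ at these points. It contains $Y\cup\Delta$ as a closed subset. By excision, we may replace $C$ by $\Lambda$ in all Witt groups supported in $Y\cup\Delta$, also over $U^\circ$.

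Let $I$ be the ideal of $\Delta$ in $\Lambda$. The isomorphism $I/I^2\cong\omega|_\Delta$ gives an invariant generator of $I\otimes\omega^{-1}$ along $\Delta$. Lift it to an invariant section $t$ on $\Lambda$, and let $T$ be the zero scheme of this section. The resulting map $t\colon\omega\to\SO_\Lambda$ has zero scheme $\Delta\sqcup T$. By Section \ref{sec:witt}, we have $\kappa(t)=\kappa_\Delta\perp\kappa_T$ and
\begin{equation}\label{eq:koszul}
\kappa_\Delta=-\kappa_T\quad\text{in }W^1(\Lambda,\omega).
\end{equation}

The trace $R\pi_*R\Gamma_{Y\cup\Delta}\,\omega[1]\to\SO_U$ of Grothendieck duality \cite{Har66} is canonical, hence equivariant. It makes $R\pi_*$ duality preserving on complexes supported in $Y\cup\Delta$. So it defines a transfer
\[ \pi_*\colon W^{i+1}_Y(C^\circ,A,\omega)\to W^i_{\pi(Y)}(U^\circ,A), \]
which commutes with scaling by even units of $R$. We claim that
\begin{equation}\label{eq:section}
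\pi_*(\beta\cdot\kappa_\Delta)=\langle u_0\rangle\Delta^*\beta
\end{equation}
for an even unit $u_0$ of $R$. The complex underlying $\kappa_\Delta$ is $\Delta_*\SO_U$. Its pairing is multiplication, followed by an equivariant map $\Delta_*\SO_U\to\omega[1]$. Thus $\beta\cdot\kappa_\Delta$ is $\Delta_*\Delta^*\beta$, with the pairing of $\Delta^*\beta$ followed by this map. Composing this map with the trace gives an equivariant endomorphism of $\SO_U$, which is invertible because $\kappa_\Delta$ is nondegenerate. This proves the claim.

The left side of \eqref{eq:section} depends only on the image of $\kappa_\Delta$ in $W^1(\Lambda,\omega)$, since $\beta$ provides the support.

(1) By Lemma \ref{lem:lift}, there is an even unit $v$ on $\Lambda$ with $v|_\Delta=u$ and $v|_T=1$. By \eqref{eq:koszul},
\[ \langle u\rangle\kappa_\Delta=\langle v\rangle\kappa_\Delta=-\langle v\rangle\kappa_T=-\kappa_T=\kappa_\Delta \]
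in $W^1(\Lambda,\omega)$. Now apply \eqref{eq:section}.

(2) The bundle $I\otimes\omega^{-1}$ has sign $+1$ at all fixed closed points of $\Lambda$ outside $\Delta$. By Lemma \ref{lem:lift}, we can choose $t$ with $T=\emptyset$. Then $\kappa_\Delta=0$ in $W^1(\Lambda,\omega)$.

(3) In this case $Y$ is a disjoint union of local schemes. Write $Y=Y_0\sqcup Y_1$, where $Y_0$ is the component through the closed point of $\Delta$, or is empty if there is none. Both parts are invariant, so $\beta=\beta_0+\beta_1$ accordingly. We have $\Delta^*\beta_1=0$ because $Y_1$ does not meet $\Delta$, and $\Delta^*\beta_0=0$ by (2).
\end{proof}

\section{The local case and the Nisnevich resolution}

\begin{theo}\label{thm:henselian}
Let $R$ be a regular local ring with involution which contains a field or is geometrically regular over a discrete valuation ring contained in $R^+$. Let $A$ be an Azumaya algebra with involution over $R$.
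\begin{enumerate}
\item If $R$ is henselian, then the Gersten conjecture holds for $A$.
\item The groups $H^p_\e(R,A)$ for $p\geq1$, and the kernel of $W_\e(A)\to W_\e(A_K)$, are killed by $\langle1,-u\rangle$ for every even unit $u$. In particular, they are killed by $2$.
\end{enumerate}
For $A=R$, the assertion on the kernel holds for every regular semilocal domain with involution.
\end{theo}
\begin{proof}
Let $\pi\colon P\to U$ be the projective line with a coordinate $s$ such that $\sigma(s)=-s$. This is the switching involution of \cite[Section 7.1]{Xie18} in a different coordinate. With $\Delta=\{s=0\}$ it is a pointed curve. Let $\eta$ be the generic point of the closed fibre, and let $R(s)=\SO_{P,\eta}$. Since $s$ is an odd unit of $R(s)$, this ring is quadratic \'etale over $R(s)^+$. By faithfully flat descent, $R(s)^+$ inherits the hypothesis on $R$. Hence Theorem \ref{thm:GP} applies to $R(s)$.

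Let $p\geq1$, and represent a class in $H^p_\e(R,A)$ by $\alpha\in W^i_F(U-F_2,A)$ as in Lemma \ref{lem:cocycle}. The class vanishes over $R(s)$. So there are invariant closed subsets $V$ and $V_1$ of $\Spec R(s)$, of codimension at least $p-1$ and $p+1$, which contain the preimages of $F$ and $F_2$, such that $\alpha$ vanishes in $W^i_V(\Spec R(s)-V_1,A)$. We replace $V$ and $V_1$ by their closures in $P$. They contain $\pi^{-1}F$ and $\pi^{-1}F_2$, and all their irreducible components pass through $\eta$.

By a limit argument, there is an invariant closed $B\subset P$ with $\eta\notin B$ such that $\pi^*\alpha$ vanishes in $W^i_V(P-(V_1\cup B),A)$. We enlarge $B$ so that it contains $\Delta$. The set $B$ is proper over $U$ with finite closed fibre, so it is finite over $U$. Put $Y=V\cap B$. By the localization sequence, $\pi^*\alpha\in W^i_V(P-V_1,A)$ is the image of a class $\beta\in W^i_Y(P-V_1,A)$.

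No component of $V$ or $V_1$ lies in $B$. Hence $Y$ and $V_1\cap B$ have codimension at least $p$ and $p+2$ in $P$. As $\pi$ is flat of relative dimension one, the closed sets
\[ F'=\pi(Y)\supset F,\qquad F'_1=\pi(V_1\cap B)\supset F_2 \]
have codimension at least $p-1$ and $p+1$ in $U$. Over $U^\circ=U-F'_1$, both $Y$ and $\Delta$ are disjoint from $V_1$. So $\beta$ defines a class in $W^i_Y(P^\circ,A)$ by excision, and
\[ \Delta^*\beta=\alpha\quad\text{in }W^i_{F'}(U^\circ,A). \]
The assertions on $H^p_\e$ now follow from Theorem \ref{thm:curve}\,(3) and (1), together with Lemma \ref{lem:cocycle}.

Next, let $\alpha$ be in the kernel of $W_\e(A)\to W_\e(A_K)$. It vanishes over $R(s)$ by Theorem \ref{thm:GP}, so the same argument applies with $V=P$ and $V_1=\emptyset$. Finally, for an arbitrary regular semilocal domain, let $R(s)$ be the semilocalization of $P$ at the generic points of the closed fibres. We argue in the same way with Theorem \ref{thm:TF}. It covers both signs, since scaling by $s$ identifies $W_-(R(s))$ with $W_+(R(s))$.
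\end{proof}

\begin{Coro}\label{cor:nis}
Let $X$ be smooth and quasi-projective over a field or a discrete valuation ring, with an involution over this base. Let $A$ be an Azumaya algebra with involution over $X$. On the small Nisnevich site of $X/\sigma$, the sheafified Gersten--Witt complex is a resolution of the sheaf associated with $Q\mapsto W^{1-\e}(X\times_{X/\sigma}Q,A)$.
\end{Coro}
\begin{proof}
The preimage in $X$ of a henselization of $X/\sigma$ is either a henselian local scheme or a pair of such schemes exchanged by $\sigma$. In the first case, apply Theorem \ref{thm:henselian}. In the second case, all the groups vanish.
\end{proof}

\section{A geometrical description of the defect}

In this section, $R$ is a semilocal domain which is a localization of a smooth $k$-algebra, with a $k$-linear involution. We assume that the fixed locus $Z$ is non-empty of pure codimension $c\geq1$, with components $Z_1,\dots,Z_r$. Let $S$ be the semilocalization of $R$ at their generic points $x_1,\dots,x_r$.

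\begin{theo}\label{thm:geometric}
\begin{enumerate}
\item For $p\geq1$, the group $H^p_\e(R)$ is killed by $\langle1,-u\rangle$ for every even unit $u$, and it injects into $H^p_\e(S)$. In particular, it vanishes for $p>c$.
\item The group $H^c_\e(R)$ is zero for $\e\neq(-1)^c$. For $\e=(-1)^c$, the ranks at $x_1,\dots,x_r$ identify it with the quotient of $(\Z/2)^r$ by the vectors $(\mult_{Z_j}V)_j$, where $V$ runs through the invariant integral closed subschemes of codimension $c-1$.
\item Suppose that $R$ is local. If $c\leq2$, or if $k(Z)$ is purely transcendental over $k$, then the Gersten conjecture holds for $R$.
\end{enumerate}
\end{theo}

Together with \cite{GP22}, part (3) proves the conjecture at every invariant point of a smooth variety of dimension at most three over an algebraically closed field. It does so in every dimension if the fixed points are isolated. The proof needs two lemmas.

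\begin{lem}\label{lem:noether}
Let $O$ be a finitely generated $k$-algebra with involution, and let $J$ be an invariant ideal with $\dim_kO/J<\infty$. Suppose that $\dim O\leq a+b$ and $\dim O/O^-O\leq a$. Then any even elements $u_1,\dots,u_a$ and odd elements $v_1,\dots,v_b$ can be changed modulo $J$, keeping their parities, so that $O$ is finite over $k[u,v]$.
\end{lem}
\begin{proof}
We use Nagata's substitution. Suppose that an algebra of dimension at most $n$ is finite over $k[w_1,\dots,w_n,z]$. These elements satisfy a non-zero polynomial relation. So the algebra is finite over $k[w_1+z^{e_1},\dots,w_n+z^{e_n}]$ whenever $0\ll e_1\ll\dots\ll e_n$. The parities of the $e_i$ can be prescribed.

For an even or odd $g\in O$, there is a monic polynomial $P$ with $P(g^2)\in J$. Then $gP(g^2)$ lies in $J$ and has the parity of $g$, and $g$ is integral over it. Hence $O$ is finite over a subalgebra generated by finitely many even and odd elements of $J$. We eliminate the even ones, one at a time, in $O/O^-O$. This changes $u$ by even elements of $J$, and makes $O/O^-O$ finite over $k[u]$.

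Every even element now satisfies a monic equation over $k[u]$ modulo $O^-\cdot O^-$. So $O$ is finite over $k[u,v,z_1,\dots,z_m]$ with odd $z_j$, which we may take in $J$. We eliminate $z_m,\dots,z_1$ in turn, using even exponents for the $u_i$ and odd exponents for the other elements.
\end{proof}

\begin{lem}\label{lem:parity}
Let $(Q,\m,l)$ be an excellent regular local ring of dimension $c\geq1$, with an involution whose only fixed point is $\m$. Let $\e=(-1)^c$, let $\p$ be an invariant prime of height $c-1$, and let $O$ be the normalization of $Q/\p$. Put $b=\sum_w[k(w):l]$, where $w$ runs through the fixed points of $O$. Then $b\equiv\mult(Q/\p)\bmod2$. If $\varphi\in\GC^{c-1}_\e(Q)$ is a form of rank $n$ over $k(\p)$, then $\partial\varphi$ has rank congruent to $nb$ modulo $2$.
\end{lem}
\begin{proof}
A closed point of $O$ which is not fixed either has even degree over $l$ or is exchanged with another one. So only the fixed points contribute to the parity of the degree of an invariant divisor. The involution is non-trivial on $k(\p)$, so it acts by $-1$ on $\m_w/\m_w^2$ at a fixed point $w$. Therefore odd functions have odd order at $w$. The multiplicity of $Q/\p$ is the degree of the divisor $\m O$, and $\m$ is generated by odd elements. This proves the first assertion.

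The module $N=\Ext^{c-1}_Q(O,Q)$ is a line bundle with involution on $O$. At a fixed point $w$,
\[ N\otimes(\m_w/\m_w^2)^\vee\cong\Ext^c_Q(k(w),Q)\cong\Hom_l\big(k(w),\det(\m/\m^2)^\vee\big), \]
so $N$ has sign $(-1)^{c-1}$ at $w$. The form $\varphi$ can be diagonalized, and we may assume $n=1$. Then $\varphi$ is given by a rational section $\nu$ of $N$ with $\sigma\nu=\e\nu$. After scaling by a norm we have $\nu\in N$, and $\partial\varphi$ is a form on $N/O\nu$. Its rank is therefore congruent to $\sum_w[k(w):l]\ord_w\nu$. Comparing signs shows that $\ord_w\nu$ is odd at every fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
We first attach a pointed curve to a cocycle of degree $p\geq1$. Represent the cocycle by $\alpha\in W^i_F(U-F_2)$ as in Lemma \ref{lem:cocycle}. Write $U$ as a semilocalization of a smooth integral affine variety $X$ with involution, of dimension $d$, and replace $F$ and $F_2$ by their closures. After shrinking $X$, we may assume that $\alpha\in W^i_F(X-F_2)$ and that every component of the fixed locus $X^\sigma$ meets $U$. Then $X^\sigma$ is smooth of pure dimension $d-c$. Choose a finite invariant set $\Sigma$ of closed points of $X$ which contains a specialization of every point of $U$.

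We take $(a,b)=(d-c-1,c)$ if $d>c$ and $F$ contains no component of $X^\sigma$. Otherwise we take $(a,b)=(d-c,c-1)$. In both cases, $\dim F\leq a+b$ and $\dim(F\cap X^\sigma)\leq a$.

There are $a$ even and $b$ odd functions on $X$ whose differentials are independent at the points of $\Sigma$. By the Chinese remainder theorem, it is enough to check this at one point. At a fixed point, the differentials of even and of odd functions span complementary subspaces of dimensions $d-c$ and $c$. At any other point there is an odd function $y$ which does not vanish. Applying the Leibniz rule to products with $y$ shows that each of the two families spans the whole fibre of $\Omega_{X/k}$.

We apply Lemma \ref{lem:noether} to $k[F]$ and the image of $\bigcap_{x\in\Sigma}\m_x^2$, and lift the corrections to this ideal. This gives an equivariant map $\phi\colon X\to\A^{d-1}$, with $a$ even and $b$ odd coordinates, which is finite on $F$ and smooth along $U$. Put
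\[ C=X\times_{\A^{d-1}}U,\qquad Y=F\times_{\A^{d-1}}U,\qquad U^\circ=U-\phi^{-1}\phi(F_2), \]
and let $\Delta$ be the diagonal. The projection $q\colon C\to X$ is essentially smooth, so $C$ is regular. Moreover, $C$ is cut out in $X\times_kU$ by a regular sequence of length $d-1$. Hence $C$ is a pointed curve over $U$, with $\omega=q^*(\omega_X\otimes\phi^*\omega_{\A^{d-1}}^{-1})$. This bundle has sign $(-1)^{c+b}$ at every fixed point.

The set $Y$ is finite over $U$. Since $\phi$ is flat on $U$, the sets $\pi(Y)=U\cap\phi^{-1}\phi(F)$ and $U-U^\circ$ have codimension at least $p-1$ and $p+1$. The class $\beta=q^*\alpha\in W^i_Y(C^\circ)$ satisfies $\Delta^*\beta=\alpha$. By Lemma \ref{lem:cocycle}, the conclusions of Theorem \ref{thm:curve} therefore apply to the cohomology class of our cocycle.

(1) The first assertion follows from Theorem \ref{thm:curve}\,(1). The map $\GC_\e(R)\to\GC_\e(S)$ is surjective. Its kernel consists of the chains for which $F$ contains no $Z_j$. For such a cocycle, either $b=c$, or $d=c$ and $Y$ has no fixed point. In both cases it is a coboundary in $\GC_\e(R)$, by Theorem \ref{thm:curve}\,(2). The long exact cohomology sequence gives the injectivity.

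(2) If $\e\neq(-1)^c$, then $\GC^c_\e(S)=0$. Let $\e=(-1)^c$, so that $\GC^c_\e(S)\cong\bigoplus_jW(k(x_j))$. Choose odd $y_1,\dots,y_c\in S$ which are regular parameters at every $x_j$. For an even unit $u$ of $S$, the function $uy_c$ defines a chain of rank one on the regular curve $y_1=\dots=y_{c-1}=0$. Its boundary is $(\langle u(x_j)\rangle\delta_j)_j$, where the $\delta_j$ are forms of rank one independent of $u$. The values $u(x_j)$ can be prescribed arbitrarily. Taking differences, we see that every class of even rank at each $x_j$ is a boundary. The generic point of every $V$ carries a form of rank one, by Hilbert 90. So Lemma \ref{lem:parity} gives the stated description of $H^c_\e(S)$.

Each $Z_j$ is regular and semilocal, so its normal bundle is trivial. Hence $\SO_{Z_j}$ carries a form of rank one which defines a cocycle in $\GC^c_\e(R)$. Thus the injection $H^c_\e(R)\to H^c_\e(S)$ is onto.

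(3) By (1), it suffices to show that $H^p_\e(S)=0$ for $p\geq1$. Here $r=1$, and the regular curve above has multiplicity one, so $H^c_\e(S)=0$. For $c=2$, it remains by \eqref{eq:dimtwo} to see that $W^i(S)=0$ for odd $i$. Represent a class by a minimal complex of free modules. Its form is a homotopy equivalence between minimal complexes, hence an isomorphism. As $i$ is odd, it exchanges the two halves of the complex, and a brutal truncation is a Lagrangian.

If $k(Z)$ is purely transcendental, lift a generating transcendence basis to $S^+$. This gives a subfield $k'\subset S^+$ which maps onto the residue field. So $S$ is the local ring of a smooth $k'$-variety at a rational point $x$, and we may assume that $x$ is the only fixed point. We carry out the construction above for $S$ over $k'$. The only fixed point of $C$ is then $(x,x)$, which lies on $\Delta$. Theorem \ref{thm:curve}\,(2) applies to every cocycle.
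\end{proof}

\section{Some computations and counterexamples}

\subsection{Laurent polynomial rings}
Let $R_n$ and $K_n$ be as in Theorem \ref{intro:false}. We write $x,y,z$ for $T_1,T_2,T_3$, and we put
\[ h=\begin{pmatrix} y-y^{-1} & x+y+xy-1\\ 1-x^{-1}-y^{-1}-x^{-1}y^{-1} & x-x^{-1}\end{pmatrix},\qquad g=(z-z^{-1})\,h+(2-z-z^{-1})\begin{pmatrix}1&0\\0&1\end{pmatrix}. \]
The matrix $h$ is skew-Hermitian with determinant $4$, and $g$ is Hermitian.

\begin{theo}\label{thm:torus}
\begin{enumerate}
\item For $n\geq1$ and $\e=(-1)^n$, the total rank is an isomorphism $H^n_\e(R_n)\cong\Z/2$.
\item The kernel of $W_-(R_2)\to W_-(K_2)$ is $\Z/2$, generated by $h$.
\item The class of $g$ in $W_+(K_3)$ is unramified, but it is not in the image of $W_+(R_3)$.
\end{enumerate}
\end{theo}

In particular, $h$ is isotropic over $K_2$ and has no unimodular isotropic vector over $R_2$. For the trivial involution, this cannot happen to a quadratic form \cite{Tur26}. By Theorem \ref{thm:geometric}\,(3), the Gersten conjecture does hold for the localization of $R_n$ at each maximal ideal.

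\begin{lem}\label{lem:hurwitz}
Let $V\subset\mathbb{G}_m^n$ be an integral curve which is invariant under inversion. Then the sum of its multiplicities at the $2^n$ fixed points is even.
\end{lem}
\begin{proof}
Let $\widetilde V$ be the normalization of the closure of $V$ in $(\PS^1)^n$. The fixed points of $(\PS^1)^n$ all lie in $\mathbb{G}_m^n$. By Lemma \ref{lem:parity}, the sum is congruent to the total degree of the fixed points of $\widetilde V$. We have $k(V)=k(V)^+(\sqrt f)$ for some even function $f$. The fixed points correspond, with the same residue fields, to the points of $\widetilde V/\sigma$ at which $f$ has odd order. Their total degree is even because the divisor of $f$ has degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
(1) We apply Theorem \ref{thm:geometric}\,(2). By Lemma \ref{lem:hurwitz}, the multiplicity vectors have sum zero. The curves on which all coordinates but one are equal to $\pm1$ give the edges of the cube $\{\pm1\}^n$. These span all vectors with sum zero.

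(2) Let $v=(1-x,\,1-y^{-1})^t$. A direct computation gives
\[ \sigma(v)^th=\big(2(1-y^{-1}),\,-2(1-x)\big). \]
So $v$ is isotropic, and $h$ is Witt equivalent to the self-dual complex
\[ R_2\xrightarrow{\ v\ }R_2^2\xrightarrow{\ \sigma(v)^th\ }R_2. \]
This is a Koszul resolution of the residue field at $(1,1)$. Hence $h$ is the image of a class of rank one at this point. The assertion follows from (1) and \eqref{eq:dimtwo}.

(3) We have $g=(1-z)g'$ with $g'=-(1+z^{-1})h+(1-z^{-1})$. This matrix equals $-2h$ for $z=1$ and $2$ for $z=-1$, so it is invertible over $R_3$. Moreover, $g\equiv(z-z^{-1})h$ modulo $(1-z)^2$. Therefore the boundary of $g$ in $W^1(\D^1)$, which is its cone, is the transfer of $\pm h$ from the divisor $\{z=1\}=\Spec R_2$. By the proof of (2), this boundary is the image of a class $\delta\in W^1(\D^3)=\GC^3_-(R_3)$ of rank one. In particular, $g$ is unramified.

Suppose that $g$ comes from $W_+(R_3)$. Then $\delta$ vanishes in $W^1(\D^1)$. By \eqref{eq:odd} we have $W^0(\D^1/\D^2)=0$, so $\delta$ vanishes already in $W^1(\D^2)$. Thus $\delta$ is the boundary of an element of $W^0(\D^2/\D^3)=\GC^2_-(R_3)$. This contradicts (1).
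\end{proof}

The Koszul complex in (2) is the cellular chain complex of the universal cover of the $2$-torus. So, up to a scalar, $h$ is the symmetric signature of the torus in the sense of \cite{Ran98}.

\subsection{A counterexample over a local ring}
Let $(a,b)$ be a quaternion division algebra over $k$; for example, $k=\mathbb{Q}$ and $a=b=-1$. The even Laurent polynomial
\[ f=b+\tfrac{1-b}{16}(2+x+x^{-1})(2+y+y^{-1}) \]
takes the value $1$ at $(1,1)$ and the value $b$ at the other three fixed points. Let $R$ be the local ring of $R_2$ at $(1,1)$, with fraction field $K$. Let $A=R\otimes_{R^+}(a,f)$, with the tensor product of $\sigma$ and quaternion conjugation.

\begin{theo}\label{thm:quaternion}
The map $W_+(A)\to W_+(A_K)$ is not injective.
\end{theo}
\begin{proof}
In the completion $\widehat R$, the element $f$ is the square of an even unit. So $A_{\widehat R}$ is $M_2(\widehat R)$, with the involution adjoint to a skew-Hermitian form. Flat pullback and Morita equivalence give a map of complexes $\GC_-(R,A)\to\GC_+(\widehat R)$. In degree two, it is an isomorphism onto $W(k)$. By \eqref{eq:dimtwo}, it is enough to show that all boundaries have even rank in $W(k)$.

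Let $\varphi\in\GC^1_-(R,A)$ be a form at the generic point of an invariant curve $V\subset\mathbb{G}_m^2$, on an $A_{k(V)}$-module of dimension $2n$ over $k(V)$. The completion of $V$ at $(1,1)$ is reduced, and the image of $\varphi$ has rank $n$ on each of its invariant branches. The other branches come in pairs of equal multiplicity. By Lemma \ref{lem:parity}, the rank of $\partial\varphi$ is congruent to $n\cdot\mult_{(1,1)}V$.

Suppose that this multiplicity is odd. By Lemma \ref{lem:hurwitz}, the curve $V$ has odd multiplicity at another fixed point. Above that point, the normalization of $V$ has a point $w$ of odd degree over $k$. The algebra $(a,f)$ is Azumaya at $w$, and its fibre $(a,b)_{k(w)}$ is not split. The Brauer group of a discrete valuation ring injects into that of its fraction field, so $A_{k(V)}$ is a division algebra. Hence $n$ is even.
\end{proof}

\subsection{Hermitian $K$-theory}
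Theorem \ref{thm:henselian}\,(1) does not extend from Witt groups to the groups $GW^{[i]}_n$ of \cite{Xie18}. Let $R$ be any regular local ring with a non-trivial involution whose closed point is fixed, and let $l$ be its residue field. For a non-zero odd element $t$, the Koszul form $\kappa(t)$ defines a class in $GW^{[3]}_0(R,\sigma)$ which vanishes over $K$. Its restriction to the closed point is the hyperbolic class of $l$, which generates $GW^{[3]}_0(l)\cong\Z/2$ by \cite{Wal03}. So injectivity fails for $GW^{[3]}_0$, whether or not $R$ is henselian.

\end{document}
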